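\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\expo}[1]{\mathsf{e}\left(#1\right)}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{Even Matroids and the Structure of Binary Matroids with No Large Claw or Projective Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
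\maketitle

\begin{abstract}
In graph theory, the Gyárfás--Sumner conjecture predicts that excluding a clique and an induced tree bounds the chromatic number. The analogue for binary matroids fails because of the even matroids, which are supports of polynomials of low degree. Nelson and Nomoto conjectured that every binary matroid with no large independent flat and no large projective geometry is built from boundedly many even matroids by partial lift-joins. We disprove this conjecture and prove two theorems that replace it. Every such matroid is contained in a single even matroid of bounded degree, and it agrees up to a small error with a union of boundedly many even matroids on subspaces. The first theorem says that the matroid analogue of the Gyárfás--Sumner conjecture becomes true once hyperplanes are replaced by polynomials. The main tool is a counting lemma for binary matroids from higher-order Fourier analysis.
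\end{abstract}

\section{Introduction}

Throughout, a \emph{matroid} is a subset $M$ of $V\setminus\{0\}$, where $V$ is a finite-dimensional vector space over $\FF_2$. The ambient space $V$ is part of the data, and $M$ need not span it. An \emph{induced restriction} of $M$ is a matroid $M\cap W$ with ambient space a subspace $W$ of $V$. We call $M$ \emph{$N$-free} if no induced restriction of $M$ is isomorphic to $N$. The \emph{critical number} $\chi(M)$ is the least codimension of a subspace disjoint from $M$, and $\omega(M)$ is the largest dimension of a subspace contained in $M\cup\{0\}$.

Three families of matroids will concern us.
\begin{itemize}
\item The \emph{claw} $I_s$ is a basis of $\FF_2^s$. Thus $M$ is $I_s$-free if and only if, among any $s$ linearly independent elements of $M$, some two or more have their sum in $M$.
\item The \emph{projective geometry} $PG(t-1,2)$ is $\FF_2^t\setminus\{0\}$.
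\item A matroid is \emph{$k$-even} if it meets every subspace of dimension at least $k$ in an even number of points. Equivalently, its indicator function is a polynomial over $\FF_2$ of degree less than $k$. These matroids form the class $\cE_k$.
\end{itemize}

In the analogy between graphs and matroids, $\chi$ and $\omega$ correspond to the chromatic and clique numbers, and claws correspond to trees. One might therefore expect $\chi$ to be bounded in terms of $\omega$ on $I_s$-free matroids. Bonamy, Kardo\v{s}, Kelly, Nelson and Postle \cite{BKKNP} showed that $\cE_3$ refutes this already for $s=3$. Nelson and Nomoto then proposed that even matroids are the only building blocks needed to describe the $I_s$-free matroids with bounded $\omega$. The operation in their conjecture is defined in Section~\ref{sec:back}.

\begin{conj}[Nelson, Nomoto, {\cite[Conj~1.5]{NN}}]\label{conj:NN}
For all $s,t$ there is $k$ such that every $I_s$-free matroid $M$ with $\omega(M)\le t$ can be constructed by partial lift-joins from $k$ matroids in $\cE_k$.
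\end{conj}

The conjecture predicts, in particular, that bounded $\omega$ always has an algebraic certificate. We measure such certificates as follows.

\begin{defn}
The \emph{critical degree} $\cd(M)$ is the least degree of a polynomial $V\to\FF_2$ that vanishes on $M$ but not at $0$.
\end{defn}

Thus $\cd(M)<k$ if and only if $M$ is a subset of a $k$-even matroid in $V$. Allowing only products of affine functions would give the critical number, and we have $\omega(M)\le\cd(M)\le\chi(M)$.

We show in Proposition~\ref{prop:false}, by an elementary count, that Conjecture~\ref{conj:NN} is false. Our main result is that the prediction above is nevertheless correct.

\begin{thm}\label{thm:main}
For all $s,t$ there is $k$ such that every $I_s$-free matroid $M$ with $\omega(M)\le t$ has $\cd(M)<k$. That is, $M$ is contained in a $k$-even matroid.
\end{thm}

This gives, for the critical degree, the dichotomy that Gyárfás and Sumner conjectured for the chromatic number.

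\begin{cor}\label{cor:dich}
Let $N$ be a nonempty matroid that spans its ambient space. Then $\cd$ is bounded by a function of $\omega$ on the $N$-free matroids if and only if $N$ is a claw.
\end{cor}

We also prove that Conjecture~\ref{conj:NN} holds approximately, with unions in place of partial lift-joins.

\begin{thm}\label{thm:approx}
For all $s,t$ and $\varepsilon>0$ there is $k$ with the following property. For every $I_s$-free matroid $M\subseteq V$ with $\omega(M)\le t$, there are $k$-even matroids $N_1,\dots,N_k$, whose ambient spaces are subspaces of $V$, such that
\[|M\,\triangle\,(N_1\cup\dots\cup N_k)|\le\varepsilon|M|.\]
\end{thm}

The error is measured against $|M|$, so the theorem has content for sparse matroids too.

Our starting point is the method of Luo \cite{Luo}, who built on \cite{BFHHL,HHL}. One partitions the space by a regular polynomial factor, finds a homomorphic image of a configuration in the resulting reduced matroid, and uses a counting lemma to obtain true copies in $M$. In Section~\ref{sec:reg} we prove an induced limit version of that counting lemma. In Section~\ref{sec:basic} we use it to show that wherever a matroid as in Theorem~\ref{thm:main} is dense, it contains almost all of some variety. Theorem~\ref{thm:approx} follows quickly. Theorem~\ref{thm:main} allows no exceptional points, so it needs an argument that reaches the sparse parts of $M$. This is given in Section~\ref{sec:main}. Our proofs use ultraproducts and give no explicit value of $k$.

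\section{Induced Substructures of Graphs and Matroids}\label{sec:back}

We first recall the problem for graphs.

\begin{conj}[Gyárfás \cite{Gy}, Sumner \cite{Su}]
For every forest $F$, the chromatic number of a graph with no induced copy of $F$ is bounded by a function of its clique number.
\end{conj}

The direct translation to matroids fails.

\begin{thm}[Bonamy et al., {\cite[Thm~1.3]{BKKNP}}]
There are $I_3$-free matroids $M\in\cE_3$ with $\omega(M)\le2$ and arbitrarily large critical number.
\end{thm}

\begin{defn}
Let $M_1\subseteq V_1$ and $M_2\subseteq V_2$ be matroids, and let $F_i$ be a subspace of $V_i$. The corresponding \emph{partial lift-join} is the matroid
\[M_1\cup M_2\cup\bigl(F_1+(M_2\cap F_2)\bigr)\subseteq V_1\oplus V_2.\]
It is a \emph{lift-join} if $F_1=V_1$ and $F_2=V_2$.
\end{defn}

Multiplying a polynomial on $V_1$ by one on $V_2$ shows that a partial lift-join has critical degree at most $\cd(M_1)+\cd(M_2)$. So Conjecture~\ref{conj:NN} would indeed imply Theorem~\ref{thm:main}. Nelson and Nomoto proved the case $s=3$ of their conjecture through an exact decomposition theorem.

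\begin{thm}[Nelson, Nomoto, {\cite[Thm~1.4]{NN}}]
For every $t$ there is $k$ such that every $I_3$-free matroid with $\omega\le t$ is a lift-join of $2t+1$ matroids, each of which is in $\cE_3$ or has dimension at most $k$.
\end{thm}

They also showed that $I_4$-free matroids with $\omega\le1$ have critical number at most $2$ \cite{NN4}. We know of no earlier case of Theorem~\ref{thm:main} with $s\ge4$ and $t\ge2$.

\begin{prop}\label{prop:false}
Conjecture~\ref{conj:NN} is false for $s=5$ and $t=1$. For these values, Theorem~\ref{thm:approx} is also false with $\varepsilon=0$.
\end{prop}

\begin{proof}
Let $L=\FF_{2^r}$ and $V=\FF_2\times L^2$, so that $n=\dim V=2r+1$. For $Y\subseteq L$ put
\[D_Y=\{(1,x,x^3):x\in Y\},\qquad M_Y=(\{1\}\times L^2)\setminus D_Y.\]
Then $\omega(M_Y)\le1$. No four distinct elements of $D_Y$ sum to zero, because
\[x^3+y^3+z^3+(x+y+z)^3=(x+y)(y+z)(z+x).\]
If $v_1,\dots,v_5$ formed an induced $I_5$ in $M_Y$, then
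\[v_1+v_2+v_3,\quad v_1+v_2+v_4,\quad v_1+v_3+v_5,\quad v_1+v_4+v_5\]
would be four such elements. So $V$ contains $2^{2^r}$ different $I_5$-free matroids with $\omega\le1$.

A matroid in $V$ built from $k$ members of $\cE_k$ by $k-1$ partial lift-joins is determined by the bracketing, at most $3k$ subspaces, and $k$ polynomials of degree less than $k$. For fixed $k$ there are only $2^{n^{O(1)}}$ of these. The same bound holds for unions of $k$ members of $\cE_k$ on subspaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}, assuming Theorem~\ref{thm:main}]
If $N$ is not a claw, it has a circuit, of size $g\ge3$ say. Fix $d$ and let $M$ consist of $n^{d+1}$ independent random points of $\FF_2^n$. With probability tending to $1$, no nonempty set of at most $g$ of them sums to zero, so $M$ is $N$-free and $\omega(M)=1$. Each of the at most $2^{(n+1)^d}$ nonzero polynomials of degree at most $d$ vanishes on $M$ with probability at most $(1-2^{-d})^{n^{d+1}}$. Hence also $\cd(M)>d$ with probability tending to $1$.
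\end{proof}

From now on $s\ge2$ and $t$ are fixed.

\section{Regularity and Counting}\label{sec:reg}

We write $[m]=\{1,\dots,m\}$. For vectors $x_1,\dots,x_m$ and $S\subseteq[m]$, we write $x_S=\sum_{i\in S}x_i$.

\subsection{Ultraproducts and Varieties}

Let $V$ be an ultraproduct of finite-dimensional $\FF_2$-spaces along a nonprincipal ultrafilter on $\mathbb N$. Sets and functions that arise as ultraproducts are called \emph{internal}. We use {\L}o\'s's theorem freely. We also use \emph{saturation}: a decreasing sequence of nonempty internal sets has nonempty intersection. Degrees and constants are always ordinary finite numbers, and subspaces are internal unless we say otherwise.

For a subspace or coset $H$ and an internal set $A$, let $\mu_H(A)$ be the standard part of $|A\cap H|/|H|$. Averages, probabilities and norms over internal sets are likewise standard parts.

\begin{defn}
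A \emph{variety} in a subspace $H$ is the support of an internal polynomial $H\to\FF_2$ of finite degree. A \emph{neighborhood} is a variety in $V$ that contains $0$.
\end{defn}

Varieties are closed under Boolean operations, translations, and preimages under internal linear maps. Composing with a projection shows that every variety in $H$ is the intersection of $H$ with a variety in $V$. A nonzero polynomial of degree $D$ is nonzero on at least a $2^{-D}$ fraction of its domain. Hence \emph{every nonempty variety in $H$ has positive measure in $H$}.

\subsection{Regularity on Matroids}

Let $\TT=\mathbb R/\mathbb Z$, $\expo{x}=e^{2\pi ix}$ and $\partial_hP(x)=P(x+h)-P(x)$. A \emph{nonclassical polynomial} of degree at most $d$ on $H$ is an internal function $P:H\to\TT$ all of whose $(d+1)$-fold derivatives vanish. We always require $P(0)=0$. Its \emph{top form}
\[\partial^dP(h_1,\dots,h_d)=\partial_{h_1}\cdots\partial_{h_d}P\]
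is a $d$-linear form with values in $\frac12\mathbb Z/\mathbb Z\cong\FF_2$. The Gowers norm of $\expo P$ satisfies
\[\|\expo P\|_{U^d(H)}^{2^d}=\E_{h\in H^d}\expo{\partial^dP(h)}.\]

By \cite[Lemma~1.7]{TZ}, $2P$ has degree at most $d-1$, and $P=Q/2^d$ for an integer polynomial $Q$ of degree at most $d$ in the $0/1$ coordinates. The binary digits $\binom{Q}{2^i}\bmod 2$ have degree at most $2^id$, so the finitely many level sets of $P$ are varieties.

We say that $P$ has \emph{finite $d$-rank} on $H$ if, on $H$, it is a function of finitely many nonclassical polynomials of degree less than $d$. The \emph{partition rank} of a $d$-linear form is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary nonempty sets of variables. We use the following known results.

\begin{thm}\label{thm:known}
Let $d\ge1$, and let $P$ be a nonclassical polynomial of degree at most $d$ on $H$.
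\begin{itemize}
\item[(i)] $P$ has finite $d$-rank if and only if $\|\expo P\|_{U^d(H)}>0$. For $d\ge2$, this holds if and only if $\partial^dP$ has finite partition rank.
\item[(ii)] If $P$ has finite $d$-rank, then $P=2P'$ for some $P'$ of degree at most $d+1$ and finite $(d+1)$-rank.
\item[(iii)] For every $\delta>0$ there is $\eta=\eta(d,\delta)>0$ such that every internal $f:H\to[-1,1]$ with $\|f\|_{U^{d+1}}>\delta$ satisfies $|\E f\,\expo{-Q}|\ge\eta$ for some nonclassical polynomial $Q$ of degree at most $d$.
\end{itemize}
\end{thm}

The first equivalence in (i) is \cite[Lemma~1.17, Thm~1.20]{TZ}. The second is the equivalence of analytic rank and partition rank; see \cite{Lov} for one direction and \cite{BL,Jan,Mil} for the other. Part (ii) is the exact roots theorem of Tao and Ziegler, described as claim (ii) in Section~2 of \cite{TZ} and proved there for ultraproducts. Part (iii) is their inverse theorem \cite[Thm~1.11]{TZ}.

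It is convenient to record a polynomial factor by the group that its polynomials generate.

\begin{defn}
Let $\cP$ be a finite group of nonclassical polynomials on a subspace $W$. Its \emph{atoms} are the common level sets of its members, and $Z(\cP)\subseteq W$ is the atom containing $0$. We call $\cP$ \emph{regular on} a subspace $H\subseteq W$ if every nonzero $P\in\cP$ has infinite $d$-rank on $H$, where $d$ is the degree of $P$ on $W$.
\end{defn}

The next lemma is a form of the polynomial regularity lemma of \cite{TZ,BFHHL}.

\begin{lem}\label{lem:reg}
\begin{itemize}
\item[(a)] Let $\cP$ be a group on $H$ that is regular on $H$, and let $P$ be a nonclassical polynomial on $H$. Then $P$ is constant on the atoms of some $\cP'\supseteq\cP$ that is regular on $H$.
\item[(b)] Let $\cW$ be a family of subspaces closed under finite intersections, let $W_0\in\cW$, and let $Z$ be a neighborhood. Then there are $W\in\cW$ with $W\subseteq W_0$ and a group $\cP$ on $W$ such that $Z(\cP)\subseteq Z$ and $\cP$ is regular on every member of $\cW$ contained in $W$.
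\end{itemize}
\end{lem}

\begin{proof}
For (a), put $\cW=\{H\}$. In both parts, identify nonclassical polynomials that agree on a member of $\cW$, and call the classes \emph{germs}. Let $\Poly_d$ be the group of germs with a representative of degree at most $d$. Let $\FR_d\supseteq\Poly_{d-1}$ be the subgroup of those with finite $d$-rank on some member of $\cW$. Call a finite group of germs \emph{regular} if no nonzero member $Q$ lies in $\FR_{\deg Q}$.

We claim that for regular $\cP$ and $P\in\Poly_d$, there is a regular $\cP'\supseteq\cP$ with $P\in(\cP'\cap\Poly_d)+\FR_d$. We use induction on $d$. First we find a regular $\cP_1\supseteq\cP$ and $P_1\in P+\FR_d$ with $2P_1\in\cP_1$. If $d=1$, then $2P=0$ and we take $\cP_1=\cP$ and $P_1=P$. If $d\ge2$, induction gives a regular $\cP_1\supseteq\cP$ and $R\in\FR_{d-1}$ with $2P-R\in\cP_1$. By Theorem~\ref{thm:known}(ii), $R=2R'$ with $R'\in\FR_d$, and we take $P_1=P-R'$.

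If $P_1\in(\cP_1\cap\Poly_d)+\FR_d$, take $\cP'=\cP_1$. Otherwise take the group $\cP'=\cP_1\cup(P_1+\cP_1)$. To see that it is regular, let $Q\in\cP_1$. If $\deg Q\le d$, then $P_1+Q\notin\FR_d$ by assumption. If $\deg Q=d'>d$, then $P_1\in\FR_{d'}$ and so $P_1+Q\notin\FR_{d'}$. This proves the claim.

A member of $\FR_d$ is a function of finitely many members of $\Poly_{d-1}$. So a second induction on $d$ shows that every germ is a function of the members of some regular $\cP'\supseteq\cP$. This is (a). For (b), apply it with $\cP=\{0\}$ and $P=\frac12 1_{V\setminus Z}$. Choose representatives of least degree, and choose $W\subseteq W_0$ in $\cW$ on which the finitely many identities involved hold.
\end{proof}

\subsection{The Counting Lemma}

Let $\cP$ be a finite or countable group of nonclassical polynomials. Its \emph{dual} is the compact group $G=\operatorname{Hom}(\cP,\TT)$. Let $G_i$ be the annihilator of the members of degree less than $i$. Then $G_1=G$ and $2G_i\subseteq G_{i+1}$. Put
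\[\Phi_m(G)=\prod_{\emptyset\ne I\subseteq[m]}G_{|I|},\]
with its Haar probability measure. For $\varphi=(g_I)\in\Phi_m(G)$ and $S\subseteq[m]$, put
\[\varphi(S)=\sum_{\emptyset\ne I\subseteq S}g_I.\]

A tuple $v=(v_1,\dots,v_m)$ determines $\varphi_v=(g_I(v))\in\Phi_m(G)$ by
\[g_I(v)(P)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}P(v_J).\]
The right side is an $|I|$-fold derivative of $P$, so $g_I(v)\in G_{|I|}$. By Möbius inversion, $\varphi_v(S)(P)=P(v_S)$. Thus $\varphi_v(S)$ names the atom that contains $v_S$.

Part (a) below is a version of the equidistribution theorems of \cite{TZ,HHL}.

\begin{lem}[Equidistribution]\label{lem:equi}
Let $\cP$ be a finite group on $W$ that is regular on $H\subseteq W$.
\begin{itemize}
\item[(a)] If $v$ is uniform in $H^m$, then $\varphi_v$ is uniform in $\Phi_m(G)$.
\item[(b)] Let each of $B_1,\dots,B_m\subseteq W$ be an internal subset of a coset of $H$, of positive measure in that coset. If $v$ is uniform in $B_1\times\dots\times B_m$, then $(g_I(v))_{|I|\ge2}$ is uniform in $\prod_{|I|\ge2}G_{|I|}$.
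\end{itemize}
\end{lem}

\begin{proof}
In (a), set $B_i=H$. A nontrivial character of the group in question, evaluated at $v$, has the form $\expo{\Psi(v)}$ with
\[\Psi(v)=\sum_I g_I(v)(P_I).\]
Here each $P_I\in\cP$ is zero or has degree at least $|I|$, and some $P_I$ is nonzero. In (b), only sets with $|I|\ge2$ occur. We must show that $\expo{\Psi(v)}\prod_i1_{B_i}(v_i)$ has mean zero on the product of the cosets.

Let $d$ be the largest degree of a $P_I$, and let $I$ be maximal under inclusion with $\deg P_I=d$. Choose a surjection $\sigma:[d]\to I$. Replace each $v_i$ by $v_i+\sum_{\sigma(a)=i}h_a$, with $h$ uniform in $H^d$. This does not change the mean. Now fix $v$, and call a function of $h$ \emph{degenerate} if it is independent of some $h_a$.

Each factor $1_{B_i}$ is degenerate: it is constant in (a), and $|I|\ge2$ in (b). The function $\Psi$ is a signed sum of terms $P_{I'}(v_J)$ with $J\subseteq I'$. If $J\not\supseteq I$, the term becomes degenerate. If $J\supseteq I$, it becomes $P_{I'}(v_J+h_1+\dots+h_d)$, which is $\partial^dP_{I'}(h)$ plus a sum of degenerate functions. In that case $\partial^dP_{I'}=0$ unless $I'=J=I$.

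So we are averaging $\expo{\partial^dP_I(h)}$ against a product of degenerate functions bounded by $1$. By repeated Cauchy--Schwarz \cite[Lemma~1.17(iv)]{TZ}, the average is at most a positive power of $\|\expo{P_I}\|_{U^d(H)}$ in absolute value. This is zero by Theorem~\ref{thm:known}(i).
\end{proof}

In the next theorem, the function $F$ takes the place of the reduced matroid of \cite{Luo}. Similar limit objects, for affine configurations, appear in \cite{HHH}.

\begin{thm}[Counting Lemma]\label{thm:count}
Let $M$ be an internal set, and let $\cP_1$ be a group on $H$ that is regular on $H$. There are groups $\cP_1\subseteq\cP_2\subseteq\cdots$, all regular on $H$, and a Borel function $F:G\to[0,1]$ on the dual $G$ of their union, with the following properties. Write $G^{(j)}$ for the annihilator of $\cP_j$.
\begin{itemize}
\item[(i)] Each coset of $G^{(j)}$ corresponds to an atom of $\cP_j$ of the same measure. The mean of $F$ on the coset is the density of $M$ in the atom.
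\item[(ii)] Let $\cN$ be a family of nonempty subsets of $[m]$. With $S$ ranging over the nonempty subsets of $[m]$,
\[\Pr_{v\in H^m}\bigl[\{S:v_S\in M\}=\cN\bigr]=\E_{\varphi\in\Phi_m(G)}\prod_{S\in\cN}F(\varphi(S))\prod_{S\notin\cN}\bigl(1-F(\varphi(S))\bigr).\]
\end{itemize}
\end{thm}

\begin{proof}
Let $f=1_M$ on $H$. For a regular group $\cP$, let $f_\cP$ be the function whose value on each atom is the density of $M$ there. Choose a regular $\cP_{j+1}\supseteq\cP_j$ such that $\|f_{\cP_{j+1}}\|_2^2$ is within $1/j$ of its supremum over all regular groups containing $\cP_j$. Write $f_j=f_{\cP_j}$.

Given a nonclassical polynomial $Q$, take $\cP'\supseteq\cP_{j+1}$ as in Lemma~\ref{lem:reg}(a). Then
\[|\E(f-f_{j+1})\expo{-Q}|=|\E(f_{\cP'}-f_{j+1})\expo{-Q}|\le\|f_{\cP'}-f_{j+1}\|_2\le j^{-1/2}.\]
By Theorem~\ref{thm:known}(iii), $f-f_j$ tends to $0$ in every Gowers norm.

By Lemma~\ref{lem:equi}(a) with $m=1$, the atoms of $\cP_j$ have the measures claimed in (i). So $f_j$ defines a function $F_j$ on $G$ that is constant on cosets of $G^{(j)}$, and $(F_j)$ is a bounded martingale. Its limit $F$ satisfies (i).

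The left side of (ii) is the mean of a product of factors $f(v_S)$ and $1-f(v_S)$. An average of functions bounded by $1$ over these distinct nonzero linear forms is at most the $U^{2^m}$ norm of any one of them \cite[Lemma~3.14]{HHL}. So replacing $f$ by $f_j$ changes the left side by $o(1)$ as $j\to\infty$.

Characters extend from subgroups, so restriction to $\cP_j$ maps each $G_i$ onto the corresponding subgroup of the dual of $\cP_j$. By Lemma~\ref{lem:equi}(a), the modified left side therefore equals the right side with $F_j$ in place of $F$. Finally, each $\varphi(S)$ is uniform in $G$, and $F_j\to F$ in $L^1$.
\end{proof}

\section{Basic Applications}\label{sec:basic}

In this section and the next, $M\subseteq V$ is an ultraproduct of $I_s$-free matroids with $\omega\le t$.

\subsection{Filled Varieties}

\begin{defn}
A variety $Y$ in a subspace $H$ is \emph{filled} if $Y\ne\emptyset$ and $\mu_H(Y\setminus M)=0$.
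\end{defn}

Filled varieties cannot accumulate at the origin.

\begin{lem}\label{lem:stack}
There is no nonempty family $\cW$ of subspaces with the following property: for every $W\in\cW$ and every neighborhood $Z$, some $H\in\cW$ with $H\subseteq W$ has a filled variety contained in $Z$.
\end{lem}

\begin{proof}
Suppose $\cW$ is such a family. We show by induction on $r$ that every $W\cap Z$ contains an $r$-dimensional subspace lying in $M\cup\{0\}$. For $r=t+1$ this is a contradiction.

The case $r=0$ is trivial. For the inductive step, take $H$ and a filled variety $Y\subseteq H\cap Z$, and fix $y\in Y$. The set $Z\cap(Y+y)$ is the intersection of $H$ with a neighborhood, so it contains an $(r-1)$-dimensional subspace $U\subseteq M\cup\{0\}$. The variety $\{x\in H:x+U\subseteq Y\}$ contains $y$, so it has positive measure. As $Y$ is filled, it contains some $x$ with $x+U\subseteq M$. Then $x\notin U$, and $U\cup(x+U)$ is the required subspace.
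\end{proof}

\begin{prop}\label{prop:open}
For every subspace $H$ and $\varepsilon>0$ there is a variety $Y$ in $H$ with $\mu_H(Y\setminus M)=0$ and $\mu_H(M\setminus Y)<\varepsilon$. In particular, every variety $Z$ in $H$ with $\mu_H(M\cap Z)>0$ contains a filled variety.
\end{prop}

\begin{proof}
The second statement follows from the first by considering $Y\cap Z$. If $H$ is finite, take $Y=M\cap H$. So let $H$ be infinite.

By Lemma~\ref{lem:stack} with $\cW=\{H\}$, some neighborhood contains no filled variety of $H$. By Lemma~\ref{lem:reg}(b), it contains $Z(\cP_1)$ for some group $\cP_1$ on $H$ that is regular on $H$. Apply the Counting Lemma. Let $O\subseteq G$ be the union of all cosets of the groups $G^{(j)}$ on which $F=1$ almost everywhere, and let $K=G\setminus O$. Such cosets correspond to filled atoms, so $G^{(1)}\subseteq K$.

It suffices to prove that $F=0$ almost everywhere on $K$. For then we can take $Y$ to be the union of the filled atoms of $\cP_j$, with $j$ large. Suppose instead that $A=K\cap\{F>0\}$ has positive measure. Let $B=\{F<1\}$. By the definition of $K$, the set $B$ has positive measure in $g+G^{(j)}$ for every $g\in K$ and every $j$.

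For a Borel set $E\subseteq G$, let $E^*$ be the set of $g\in E$ such that the density of $E$ in $g+G^{(j)}$ tends to $1$. By martingale convergence, $E\setminus E^*$ has measure zero. A \emph{labeling} assigns a set $E_S\in\{A,K,B\}$ to each nonempty $S\subseteq[s]$. We say that $\varphi\in\Phi_s(G)$ \emph{realizes} it if $\varphi(S)\in E_S^*$ for all $S$.

Take $g\in A^*$ and put $g_I=(-2)^{|I|-1}g\in G_{|I|}$. The resulting $\varphi$ has $\varphi(S)=g$ for odd $|S|$, and $\varphi(S)=0\in K^*$ for even $|S|$. So the labeling with $A$ on odd sets and $K$ on even sets is realized.

Now suppose that $\varphi$ realizes a labeling with $E_{S_0}\in\{A,K\}$. We claim that, after $E_{S_0}$ is changed to $B$, the labeling is realized by a set of positive measure. Choose $j$ so that each $E_S$ has density greater than $1-2^{-s}$ in $\varphi(S)+G^{(j)}$. Let $\psi$ be uniform in the open subgroup $\prod_I(G_{|I|}\cap G^{(j)})$ of $\Phi_s(G)$. Each $\psi(S)$ is uniform in $G^{(j)}$. These variables are pairwise independent, since for $i\in S\setminus S'$ the coordinate indexed by $\{i\}$ occurs in $\psi(S)$ and not in $\psi(S')$.

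As $\varphi(S_0)\in K$, the event $(\varphi+\psi)(S_0)\in B^*$ has positive probability. Conditioned on it, each other $(\varphi+\psi)(S)$ lies outside $E_S^*$ with probability less than $2^{-s}$. A union bound proves the claim.

Apply the claim to each $S_0$ with $|S_0|\ge2$ in turn. We obtain a set of $\varphi$ of positive measure with $F(\varphi(S))>0$ for $|S|=1$ and $F(\varphi(S))<1$ for $|S|\ge2$. By the Counting Lemma, for a positive proportion of $v\in H^s$ we have $v_S\in M$ exactly when $|S|=1$. Almost all $v$ are linearly independent, so $M$ has an induced $I_s$. This is a contradiction.
\end{proof}

\subsection{The Approximate Structure Theorem}

To find subspaces in which $M$ is dense, we use additive energy. Tao and Vu \cite{TV} used the same approach for sum-avoiding sets, where only sums of two elements are considered.

\begin{lem}\label{lem:bsg}
For every $c>0$ there is $C$ with the following property. Let $A,B\subseteq\FF_2^n$ be nonempty with $c|B|\le|A|$. Suppose that for some $j\ge2$, the sum of $j$ independent uniform elements of $A$ lies in $B$ with probability at least $c$. Then some subspace $H$ has $|H|\le C|A|$ and $|A\cap H|\ge|A|/C$.
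\end{lem}

\begin{proof}
Fixing all but two summands, we find a translate of $B$ that contains the sums of at least $c|A|^2$ pairs from $A$. By Cauchy--Schwarz, $a_1+a_2=a_3+a_4$ has at least $c^3|A|^3$ solutions in $A$. The conclusion now follows from the Balog--Szemerédi--Gowers and Freiman--Ruzsa theorems; see \cite{GT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Suppose there is a counterexample for every $k$, and let $M$ be their ultraproduct. It suffices to find finitely many varieties $Y_i\not\ni0$ in subspaces $H_i$ with $|M\triangle\bigcup_iY_i|\le\varepsilon|M|$. If $M$ is finite, we use its single points. So let $M$ be infinite.

Let $A\subseteq M$ be internal with $|A|\ge\varepsilon|M|/2$. Almost every $x\in A^s$ is independent, so some $S$ with $|S|\ge2$ has $\Pr[x_S\in M]>2^{-s-1}$. By Lemma~\ref{lem:bsg}, there is a subspace $H$ with $|H|\le C|M|$ and $|A\cap H|\ge|M|/C$, where $C=C(s,\varepsilon)$. Apply this repeatedly to the part of $M$ not yet covered. We get at most $C$ subspaces $H_i$, each of size at most $C|M|$, that cover all but $\varepsilon|M|/2$ points of $M$.

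Take $Y_i\subseteq H_i$ from Proposition~\ref{prop:open} with error $\varepsilon/(2C^2)$. These varieties satisfy the required bound. If $0\in Y_i$, then $Y_i\cap Z$ is filled for every neighborhood $Z$, contrary to Lemma~\ref{lem:stack}.
\end{proof}

\section{Applications to the Critical Degree}\label{sec:main}

Suppose that Theorem~\ref{thm:main} fails, and let $M$ be an ultraproduct of counterexamples whose critical degrees tend to infinity. Then $M$ meets every neighborhood. We will construct a family $\cW$ that contradicts Lemma~\ref{lem:stack}.

The difficulty is that $M\cap Z$ need not be $I_s$-free when $Z$ is a neighborhood. For example, let $Q=\sum_{i<j}x_ix_j$. The union of $\{Q=1\}$ with the standard basis is $I_4$-free, but it meets $\{Q=0\}$ in a basis. So we can only use those $s$-tuples from $M\cap Z$ whose span lies in $Z$. Lemma~\ref{lem:equi}(b) supplies many such tuples once $M\cap Z$ is dense in a subspace on which the polynomials defining $Z$ are regular. Most of the work goes into finding a first such subspace.

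\subsection{Two Auxiliary Results}

\subsubsection{Choosing an ultrafilter}

We use ultrafilters on the collection of all subsets of $V$, internal or not. They are added by the usual associative rule \cite{HS}:
\[A\in p+p'\iff\{x:A+x\in p'\}\in p.\]
An empty sum is the principal ultrafilter at $0$.

Call $p$ \emph{deep} if it is nonprincipal and contains every neighborhood. If $H$ is a subspace and $v\notin H$, some hyperplane through $0$ misses $v+H$. So an ultrafilter containing all neighborhoods contains no coset $v+H\ne H$. If it also contains $M$, it is therefore deep, and such ultrafilters exist by our assumption on $M$. A sum of deep ultrafilters is deep, because $Z+x$ is a neighborhood whenever $Z$ is a neighborhood and $x\in Z$.

Let $p_1,\dots,p_s$ be deep and contain $M$. The iterated product of these ultrafilters contains the set of independent tuples in $M^s$. So it contains $\{x:x_S\in M\}$ for some $|S|\ge2$. In other words,
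\begin{equation}\label{eq:sum}
M\in p_{i_1}+\dots+p_{i_j}\quad\text{for some } i_1<\dots<i_j \text{ with } j\ge2.
\end{equation}

We say that a $d$-linear form \emph{vanishes on} a set $A$ if it is zero on $A^d$.

\begin{lem}\label{lem:q}
There is a deep ultrafilter $q\ni M$ with the following property. If an internal multilinear form vanishes on some set in $q$, internal or not, then it vanishes on some internal subspace in $q$.
\end{lem}

\begin{proof}
Fix a deep $p\ni M$. Call an internal multilinear form \emph{active} if it vanishes on no internal subspace in $p$. It suffices to find an ultrafilter containing $M$, all neighborhoods, all internal subspaces in $p$, and the complement of every set on which an active form vanishes.

Suppose there is none. Then there are a neighborhood $Z$, an internal subspace $W\in p$, and sets $Y_1,\dots,Y_k$ covering $M\cap Z\cap W$, such that an active $d_j$-linear form $T_j$ vanishes on $Y_j$. By multilinearity, we may take each $Y_j$ to be a subspace, not necessarily internal.

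Let $\Lambda$ be the set of triples $(j,i,b)$ with $j\in[k]$, $i\in[d_j]$ and $b\in\{0,1\}$. Call $x\in V^\Lambda$ a \emph{block} if
\[T_j(x_{j,1,0}+x_{j,1,1},\dots,x_{j,d_j,0}+x_{j,d_j,1})=1\quad\text{for all }j.\]
If $A\in p$ is internal, then $A$ lies in one coset of the internal span of $A+A$. So that span belongs to $p$, and no $T_j$ vanishes on it. Hence $A^\Lambda$ contains a block. There is therefore an ultrafilter $\rho$ on the set of blocks that contains the blocks in $A^\Lambda$ for each internal $A\in p$. Its coordinate projections $p_a$, for $a\in\Lambda$, agree with $p$ on internal sets.

For a word $w=a_1\cdots a_n$ over $\Lambda$, put $p_w=p_{a_1}+\dots+p_{a_n}$. Let $L$ be the set of nonempty words with $M\in p_w$. It has three properties.
\begin{itemize}
\item Every single letter is in $L$.
\item If $w\in L$, then $w^i\in L$ for some $i\ge2$, by \eqref{eq:sum}.
\item Membership in $L$ does not depend on the last letter, because all translates of $M$ are internal.
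\end{itemize}

Say that $w\in L$ has \emph{color} $j$ if $Y_j\in p_w$. Every $w\in L$ has a color, since $M\cap Z\cap W\in p_w$. There are $w_0\in L$ and $j$ such that every word of $L$ beginning with $w_0$ is a prefix of a word of $L$ of color $j$. Otherwise we could extend a word $k$ times, ruling out one color for all further extensions each time, and reach a word with no color.

Take $i\ge2$ with $w_0^i\in L$, and let $w$ be $w_0^i$ without its last letter. For every $a\in\Lambda$, the word $wa$ is in $L$ and begins with $w_0$. So there is a word $v_a$, possibly empty, with $Y_j\in p_w+p_a+p_{v_a}$. By the definition of the sum, we can choose $u\in V$ and then a block $x$ such that
\[Y_j+u+x_a\in p_{v_a}\quad\text{for all }a\in\Lambda.\]

Now choose $y_a\in Y_j+u+x_a$ for each $a$ in turn. We require $T_j$ to be zero whenever one argument is $y_a$ and the others are entries of $x$ or previously chosen vectors $y_{a'}$. These finitely many linear conditions on $y_a$ define a neighborhood, which belongs to $p_{v_a}$, so the choice is possible. The vectors
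\[x_{j,i,0}+x_{j,i,1}+y_{j,i,0}+y_{j,i,1}\qquad(i\in[d_j])\]
lie in $Y_j$. Evaluate $T_j$ on them and expand. In a term involving some $y_a$, the last one chosen occurs exactly once, so the term is zero. The remaining terms sum to $1$, as $x$ is a block. This contradicts the vanishing of $T_j$ on $Y_j$.
\end{proof}

Fix this $q$, and let $\cW$ be the family of internal subspaces that belong to $q$.

\subsubsection{Forcing large partition rank}

Let $d\ge2$, and consider symbols $x_{i,a}$ for $i\ge1$ and $a\in[d]$. A \emph{slice formula} is a finite sum of formal products
\[\prod_{J\in\pi}T(w^J_1,\dots,w^J_d).\]
Here $\pi$ is a partition of $[d]$ into at least two parts. The entry $w^J_a$ is the variable $y_a$ if $a\in J$, and is one of the symbols otherwise. Once $T$ is a $d$-linear form and the symbols are vectors, a slice formula defines a $d$-linear form in $y$ of finite partition rank.

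There are countably many slice formulas. List them all as $R_1,R_2,\dots$, repeating the empty sum as needed, so that $R_i$ uses only symbols $x_{j,a}$ with $j<i$. Write $x_i=(x_{i,1},\dots,x_{i,d})$.

The next proof uses the derivative argument of Draisma \cite{Dra}, as applied to tensors by Bik, Draisma and Eggermont \cite{BDE}. See also \cite{Kar} for related results on subtensors.

\begin{lem}\label{lem:rank}
For every $r$ there is $m$ with the following property. If a $d$-linear form $T$ over $\FF_2$ and vectors $x_{i,a}$ satisfy $T(x_i)\ne R_i(x_i)$ for all $i\le m$, then $T$ has partition rank greater than $r$ on the span of these vectors.
\end{lem}

\begin{proof}
Suppose that for some $r$ there is a counterexample for every $m$. Pull each back to the space having the symbols as a basis, and pass to a pointwise limit. We obtain a form $T$ on the space $X$ with basis $\{x_{i,a}\}$. It has partition rank at most $r$ on every finite-dimensional subspace, and it differs from every slice formula.

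Let $K$ be the algebraic closure of $\FF_2$. The tensors of partition rank at most $r$ in $(K^n)^{\otimes d}$ lie in finitely many polynomial images of spaces of dimension at most $2rn^{d-1}$. For large $n$ this is less than $n^d$. So some nonzero polynomial $f$ over $K$ vanishes on every array
\[z(u)=\bigl(T(u_{1,i_1},\dots,u_{d,i_d})\bigr)_{i\in[n]^d},\qquad u_{a,j}\in X\otimes K.\]
Choose such an $f$ of least degree. It is not a square, so one of its partial derivatives $f'$ is a nonzero polynomial. After permuting indices, $f'$ is the derivative in the entry $(1,\dots,1)$. By minimality, $f'(z(u))\ne0$ for some $u$.

For $y_1,\dots,y_d\in X$, replace each $u_{a,1}$ by $u_{a,1}+\lambda_ay_a$. The value of $f$ is zero for all $\lambda\in K^d$. Its coefficient of $\lambda_1\cdots\lambda_d$ is $f'(z(u))\,T(y_1,\dots,y_d)$ plus terms indexed by partitions of $[d]$ into at least two parts. Expand the vectors $u_{a,j}$ in the basis. This expresses $T(y)$ as a $K$-linear combination of products of the kind allowed in slice formulas, with coefficients independent of $y$. Applying an $\FF_2$-linear map $K\to\FF_2$ that fixes $1$, we find that $T$ is given by a slice formula. This is a contradiction.
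\end{proof}

\subsection{Finding Dense Subspaces}

In this subsection, let $W\in\cW$, and let $\cP$ be a finite group on $W$ that is regular on every member of $\cW$ contained in $W$. Put $Z=Z(\cP)$ and $A=M\cap Z$.

\begin{lem}\label{lem:seed}
Let $K_1,\dots,K_l$ be subspaces that are not in $q$. There is an infinite subspace $H_0\subseteq W$ such that $\cP$ is regular on $H_0$, $\mu_{H_0}(A)>0$, and each $H_0\cap K_i$ has infinite index in $H_0$.
\end{lem}

\begin{proof}
We may assume that $K_1=\{0\}$. No member of $\cP$ has degree $1$, since its kernel would be in $\cW$. We will find $\delta>0$ such that, for every $r$, some finite subspace $H\subseteq W$ has the following properties: $|A\cap H|\ge\delta|H|$; the top form of each nonzero $P\in\cP$ has partition rank greater than $r$ on $H$; and each $H\cap K_i$ has index at least $2^r$ in $H$. The lemma then follows from saturation and Theorem~\ref{thm:known}(i).

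\emph{Step 1: multiples of $q$.} Write $nq$ for the sum of $n$ copies of $q$, and let $\Sigma=\{n\ge1:M\in nq\}$. Then $1\in\Sigma$. Take a longest sequence in $\Sigma$ in which no two or more terms have their sum in $\Sigma$. By \eqref{eq:sum}, it has fewer than $s$ terms. Let $g$ be its sum. Appending any $n\in\Sigma$ to the sequence shows that $\Sigma$ meets $\{n+1,\dots,n+g\}$. It follows that $\Sigma$ meets $\{j+1,\dots,j+g\}$ for every $j\ge0$.

\emph{Step 2: generic vectors.} Fix $r$. Let $m\ge r$ be large enough for Lemma~\ref{lem:rank}, for each degree of a nonzero member of $\cP$, and put $N=(s-1)m+g$. Call $x\in W$ \emph{generic} over a finite subspace $X\subseteq W$ if
\begin{itemize}
\item[(G1)] $x\notin X+K_i$ for all $i$;
\item[(G2)] $u+x\in Z$ for all $u\in X\cap Z$;
\item[(G3)] for all $u\in X$ and $0\le n<N$, we have $M+u+x\in nq$ if and only if $M+u\in(n+1)q$.
\end{itemize}
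The generic vectors form a set in $q$. For (G1) and (G2), this is because $q$ is deep, $W\in q$ and $K_i\notin q$. For (G3), it is the definition of $q+nq$.

We now choose vectors in stages. Each vector will be generic over the span of all vectors from earlier stages. By (G3),
\begin{equation}\label{eq:hom}
\text{a sum of $j\le N$ vectors from distinct stages is in $M$ if and only if $j\in\Sigma$.}
\end{equation}

The first $(s-1)m$ stages are divided into $s-1$ \emph{segments} of length $m$. At the $i$th stage of a segment, for each nonzero $P\in\cP$, with degree $d$ and top form $T$, we choose a $d$-tuple $x_i$ of generic vectors with $T(x_i)\ne R_i(x_i)$. Here the symbols in $R_i$ stand for the vectors already chosen for $P$ in this segment. Such a tuple exists. Otherwise $T-R_i$ vanishes on a set in $q$, and hence on a member of $\cW$ by Lemma~\ref{lem:q}. Then $T$ has finite partition rank on a member of $\cW$ inside $W$, contrary to regularity.

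At each of these stages we also choose one further generic vector. Thus the vectors of a stage are indexed by a nonempty finite set $\Lambda$ that depends only on $\cP$. Any subspace containing all the vectors of one segment has the required partition ranks, by Lemma~\ref{lem:rank}, and the required indices, by (G1).

Let $\Theta=\Lambda^{s-1}$. In $g|\Theta|$ further stages, choose single vectors $z_{\tau,n}$ for $\tau\in\Theta$ and $n\in[g]$. Let $U$ be their span.

\emph{Step 3: merging.} For $\tau\in\Theta$, let $X_\tau$ be spanned by the vectors with index $\tau_h$ in the stages of segment $h$, for $h=1,\dots,s-1$. Consider any tuple $(u_\tau)\in\prod_\tau X_\tau$. By Step~1 and \eqref{eq:hom}, for each $\tau$ there is $n\in[g]$ with
\[y_\tau=u_\tau+z_{\tau,1}+\dots+z_{\tau,n}\in M.\]
The $y_\tau$ are linearly independent, by (G1) for the vectors $z_{\tau,n}$.

Start with the partition of $\Theta$ into singletons. While there are at least $s$ classes, $I_s$-freeness lets us merge two or more of them so that every class $\Gamma$ still has $y_\Gamma\in M$. We end with classes $\Gamma_1,\dots,\Gamma_{s'}$, where $s'\le s-1$. Call $\Gamma\subseteq\Theta$ \emph{full} if $\{\tau_h:\tau\in\Gamma\}=\Lambda$ for some $h$. One of our classes is full. Otherwise we could choose $\tau$ so that, for each $h\le s'$, no member of $\Gamma_h$ has $h$th coordinate $\tau_h$, and this $\tau$ would lie in no class. So every tuple $(u_\tau)$ has a full set $\Gamma$ with $u_\Gamma\in M+U$.

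\emph{Step 4: density.} Let $D$ be the degree of the indicator function of $Z$ on $W$. The tuples with $u_\Gamma\in Z$ for all $\Gamma\subseteq\Theta$ form the support of a polynomial of degree at most $2^{|\Theta|}D$, and the zero tuple is one of them. By the pigeonhole principle, some fixed full $\Gamma$ satisfies
\[\Pr\bigl[u_\Gamma\in Z\cap(M+U)\bigr]\ge\delta_1:=2^{-2^{|\Theta|}D-|\Theta|}.\]
By (G2), $u_\Gamma\in Z$ implies $u_\Gamma+U\subseteq Z$. Adding a uniform element of $U$ to $u_\Gamma$ gives a uniform element of
\[H=U+\sum_{\tau\in\Gamma}X_\tau.\]
So $A$ has density at least $\delta=2^{-g|\Theta|}\delta_1$ in $H$, and $\delta$ does not depend on $r$. As $\Gamma$ is full, $H$ contains all the vectors of some segment.
\end{proof}

We next enlarge $H_0$ to a subspace that is maximal up to finite index.

\begin{lem}\label{lem:max}
Let $H_0\subseteq W$ be an infinite subspace on which $\cP$ is regular, with $\mu_{H_0}(A)>0$. Then there is a subspace $H$ with $H_0\subseteq H\subseteq W$ and $\mu_H(A)>0$, such that $H$ has finite index in every subspace $H'$ with $H\subseteq H'\subseteq W$ and $\mu_{H'}(A)>0$.
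\end{lem}

\begin{proof}
For real $\delta>0$, let $A_\delta$ be the internal set of $x\in A$ with $|A\cap(x+H_0)|\ge\delta|H_0|$. We consider only $\delta<\mu_{H_0}(A)$, so that $A_\delta$ is infinite. Let $G$ be the dual of $\cP$, and put
\[\gamma=\prod_{I\subseteq[s],\,|I|\ge2}|G_{|I|}|^{-1},\qquad c=2^{-s-2}\gamma.\]

Let $x_1,\dots,x_s$ be independent, with $x_i$ uniform in $A_{\delta_i}$. Since each $x_i$ is in $Z$, their span lies in $Z$ exactly when $g_I(x)=0$ for all $|I|\ge2$. By Lemma~\ref{lem:equi}(b), this has probability $\gamma$, conditionally on any choice of the cosets $x_i+H_0$. The $x_i$ are linearly independent with probability $1$. So some $S$ with $|S|\ge2$ has $\Pr[x_S\in A]\ge4c$.

Let $i=\min S$ and $j=\max S$. Condition on the coset $x_i+H_0$ and on all the other vectors. Then $x_S$ is uniform on at least $\delta_i|H_0|$ points of a single coset of $H_0$. Hence $\Pr[x_S\in A\setminus A_{c\delta_i}]\le c$, and
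\begin{equation}\label{eq:land}
\Pr[x_S\in A_{c\delta_i}]>c.
\end{equation}
Conditioning instead on all vectors other than $x_j$, we deduce that
\begin{equation}\label{eq:size}
|A_{c\delta_i}|\ge c|A_{\delta_j}|\quad\text{for some }i<j.
\end{equation}

It follows that there is $\delta$ with $c|A_{\delta'}|\le|A_\delta|$ for all real $\delta'>0$. Indeed, otherwise we could choose $\delta_1>\dots>\delta_s$ with $c|A_{\delta_{i+1}}|>|A_{c\delta_i}|$ for each $i$, contrary to \eqref{eq:size}.

Now use \eqref{eq:land} with every $\delta_i$ equal to $\delta$. Lemma~\ref{lem:bsg} gives a constant $C$ and a subspace $H_1\subseteq W$ with $|H_1|\le C|A_\delta|$ and $|A_\delta\cap H_1|\ge|A_\delta|/C$. The set $A_\delta$ meets at most $|A_\delta|/(\delta|H_0|)$ cosets of $H_0$, so some coset contains at least $\delta|H_0|/C$ points of $H_1$. Thus $H_1$ has finite index in $H=H_0+H_1$, and $\mu_H(A)>0$.

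Finally, let $H\subseteq H'\subseteq W$ with $|A\cap H'|\ge2\delta'|H'|$ for some real $\delta'>0$. At most $\delta'|H'|$ points of $A\cap H'$ lie outside $A_{\delta'}$. Hence
\[\delta'|H'|\le|A_{\delta'}|\le|A_\delta|/c\le C|H|/c.\qedhere\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{prop}\label{prop:nest}
For every $W\in\cW$ and every neighborhood $Z$, there is $H\in\cW$ with $H\subseteq W$ and $\mu_H(M\cap Z)>0$.
\end{prop}

\begin{proof}
Suppose not. Put $W_0=W$, $Z_0=Z\cap W$ and $b_0=0$. For $i=1,\dots,s$, make the following choices.

First, Lemma~\ref{lem:reg}(b) gives $W_i\in\cW$ with $W_i\subseteq W_{i-1}$, and a group $\cP_i$ on $W_i$ that is regular on all members of $\cW$ inside $W_i$, such that
\[Z_i:=Z(\cP_i)\subseteq Z_{i-1}\cap(Z_{i-1}+b_{i-1}).\]

Second, apply Lemma~\ref{lem:seed} to $\cP_i$ and the subspaces $H_1,\dots,H_{i-1}$ already chosen, and then apply Lemma~\ref{lem:max}. We obtain an infinite subspace $H_i\subseteq W_i$ with $\mu_{H_i}(M\cap Z_i)>0$. It is maximal in the sense of Lemma~\ref{lem:max}, and $H_i\cap H_j$ has infinite index in $H_i$ for all $j<i$. By our supposition $H_i\notin q$, as the later applications of Lemma~\ref{lem:seed} require.

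Third, Proposition~\ref{prop:open} gives a filled variety $Y_i\subseteq Z_i$ in $H_i$. Pick $b_i\in Y_i$.

The nesting of the $Z_i$ implies, by induction on $|S|$, that $b_S\in Z_{\min S}$ for every nonempty $S\subseteq[s]$. So the set of $x\in H_1\times\dots\times H_s$ satisfying
\[x_i\in Y_i\text{ for all }i,\qquad x_S\in Z_{\min S}\text{ for all }S\ne\emptyset\]
is nonempty. It is a variety in the product, because $x_S$ always lies in $W_{\min S}$. It therefore has positive measure. Almost all of its members are linearly independent tuples of elements of $M$. Hence, for some $S$ with $|S|\ge2$ and $i=\min S$, we have $x_S\in M\cap Z_i$ for a positive proportion of all $x$ in the product.

For uniform $x$, the sum $x_S$ is uniform in $H'=\sum_{j\in S}H_j$. So $H_i\subseteq H'\subseteq W_i$ and $\mu_{H'}(M\cap Z_i)>0$. By maximality, $H_i$ has finite index in $H'$. But $H'$ contains some $H_j$ with $j>i$, and $H_j\cap H_i$ has infinite index in $H_j$. This is a contradiction.
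\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:nest} and~\ref{prop:open}, for every $W\in\cW$ and every neighborhood $Z$, some $H\in\cW$ with $H\subseteq W$ has a filled variety contained in $Z$. Since $V\in\cW$, this contradicts Lemma~\ref{lem:stack}. So there is no sequence of counterexamples with critical degree tending to infinity.
\end{proof}

\section{Future Steps}

The most immediate problem is to find an explicit bound in Theorem~\ref{thm:main}. One can also ask for a finer certificate. Is an $I_s$-free matroid with $\omega\le t$ disjoint from the common zero set of $O_{s,t}(1)$ polynomials that vanish at $0$ and whose degrees are bounded in terms of $t$ alone?

Proposition~\ref{prop:false} shows that an exact description of these matroids must allow the deletion of unstructured sparse sets. It leaves open a one-sided form of Theorem~\ref{thm:approx}, in which $N_1\cup\dots\cup N_k$ is also required to contain $M$. That statement would imply both of our theorems, and we have not proved it.

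\end{document}
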